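\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\widetilde{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\title{\Large\textbf{An elementary proof of completeness for compact locally symmetric rank $1$ pp-waves of signature $(2,2)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
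We give a short proof of Hanounah's theorem that compact Kleinian locally symmetric rank $1$ pp-waves of signature $(2,2)$ are geodesically complete. The proof does not use the Kleinian hypothesis, which can therefore be dropped. It consists of an estimate on the lifetime of lightlike geodesics, a divergence computation, and some linear algebra in dimension $3$. Along the way we recover the completeness of the transvection geometry in signature $(2,n)$. The argument also applies to compact flat manifolds of signature $(2,2)$ with a parallel lightlike vector field.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact manifold, locally isometric to a simply connected pseudo-Riemannian symmetric space $\X$. If $M$ is geodesically complete, it is a quotient of $\X$, and its study becomes a question about discrete groups of isometries. For indefinite metrics, however, no general principle leads from compactness to completeness. A common simplification is to assume that $M$ is \emph{Kleinian}: its developing map covers a domain of $\X$ on which the holonomy group acts freely, properly and cocompactly. This article treats a family of spaces for which one can argue directly on the universal cover of $M$, without that assumption.

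\subsection{Brief history}
In Lorentz signature, completeness of compact manifolds was proved by Carri\`ere \cite{Ca} in the flat case, by Klingler \cite{Kl} in constant curvature, and by Leistner and Schliebner \cite{LS} for pp-waves, which include the manifolds modeled on Cahen--Wallach spaces.

In higher signature, completeness of Kleinian manifolds was obtained by Tholozan \cite{To} for several geometries, among them the flat Hermite--Lorentz one, and by Hanounah \cite{H} for the pp-waves considered here. Diaf, Galiay and Hanounah then settled the Kleinian case for flat metrics of signature $(2,2)$ \cite{DGH1}, and for affine manifolds with parallel volume and virtually solvable holonomy \cite{DGH2}.

\subsection{Symmetric pp-waves and their completeness}
We use the terminology of \cite{H}.

\begin{defi}
A pp-wave structure on a simply connected pseudo-Riemannian manifold $\X$ is a parallel lightlike vector field $V$ such that $V^\perp$ has flat leaves. The pp-wave $\X$ has rank $1$ if any two such fields are proportional. A locally symmetric rank $1$ pp-wave is a manifold locally isometric to a symmetric pp-wave of rank $1$.
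\end{defi}

We prove

\begin{theorem}\label{main}
Every compact locally symmetric rank $1$ pp-wave of signature $(2,2)$ is geodesically complete.
\end{theorem}

For Kleinian manifolds this is the main result of Hanounah \cite[Theorem 1.5]{H}. To our knowledge the general case is new. The proof in \cite{H} is a case analysis of discrete solvable groups. It uses syndetic hulls, cohomological dimension, a theorem of Zassenhaus type, the isometry groups computed in \cite{KL}, and the completeness theorems of Goldman--Hirsch \cite{GH86} and Hanounah--Mehidi \cite{HM}. The part dealing with closed leaves of $V^\perp$ can now be replaced by \cite[Theorem A]{DGH2}, whose proof again rests on syndetic hulls, cohomological dimension and \cite{GH86}. We need none of these tools. Apart from Stokes' theorem, we rely only on the two textbook facts in Section~\ref{sec:prelim}.

Our preliminary lemmas also give a direct proof of the second completeness theorem of \cite{H}.

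\begin{theorem}[{\cite[Theorem 1.6]{H}}]\label{transv}
Let $\X$ be a symmetric rank $1$ pp-wave of signature $(2,n)$. A compact manifold with an $\X$-valued atlas whose transition maps come from the transvection group is geodesically complete.
\end{theorem}

\subsection{Applications}
The geometric classification and the equicontinuity of the parallel flow in \cite[Sections 6 and 7]{H} are established for complete manifolds. By Theorem~\ref{main}, they need no Kleinian hypothesis either. The proof of Theorem~\ref{main} also yields two statements on flat manifolds.

\begin{cor}\label{flat}
A compact flat manifold of signature $(2,2)$ with a parallel lightlike vector field is geodesically complete.
\end{cor}

\begin{cor}\label{markus}
A compact flat affine $3$-manifold is complete if its linear holonomy consists of matrices
\[
\begin{pmatrix}1&*&*\\0&\lambda&0\\0&0&\lambda^{-1}\end{pmatrix},\qquad \lambda>0 .
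\]
\end{cor}

The Kleinian case of Corollary~\ref{flat} is contained in \cite{DGH1}. In Corollary~\ref{markus} only the proof is new. Its Kleinian case is \cite[Theorem 1.8]{H}, and the full statement follows from Alexandre's result on closed affine $3$-manifolds with parallel volume and non-discrete automorphism group \cite[Corollary 3.2]{Al}.

\subsection{An open question}
We use the two lightlike lines of the Lorentz plane $V^\perp/\R V$ in an essential way, so the proof does not answer the following.

\begin{question}
Does Theorem~\ref{main} hold in signature $(2,n)$ for $n\geq 3$?
\end{question}

\subsection{Organization of the article}
Sections~\ref{sec:prelim} and~\ref{sec:models} contain standard material on developing maps and on the model spaces. In Section~\ref{sec:transv} we reduce completeness to a statement on lifetimes and deduce Theorem~\ref{transv}. Theorem~\ref{main} and the two corollaries are proved in Section~\ref{sec:4d}.

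\section{Symmetric spaces and developing maps}\label{sec:prelim}

Unless stated otherwise, manifolds are connected and without boundary.

\begin{fact}[Cartan, see {\cite[Chapter 8]{ON}}]\label{cartan}
Let $\X$ and $\X'$ be simply connected, geodesically complete and locally symmetric. Every linear isometry $T_p\X\to T_{p'}\X'$ preserving the curvature tensors is the differential of a unique isometry $\X\to\X'$.
\end{fact}

In particular, local isometries of a simply connected symmetric space $\X$ extend to $\X$. A manifold locally isometric to $\X$ thus has an $\X$-valued atlas with transition maps in $\Isom(\X)$.

\begin{fact}[see {\cite[Section 3.4]{Th}}]\label{dev}
Suppose that $M$ has an $\X$-valued atlas with transition maps in a subgroup $G\subset\Isom(\X)$. Then there are a local isometry $D:\M\to\X$ of the universal cover (the developing map) and a homomorphism $\rho:\pi_1(M)\to G$ (the holonomy) such that $D\circ\gamma=\rho(\gamma)\circ D$ for all $\gamma\in\pi_1(M)$.
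\end{fact}

Symmetric spaces are geodesically complete. Hence $M$ is geodesically complete as soon as $D$ is bijective.

\section{Geometry of the model spaces}\label{sec:models}

The content of this section is well known, see \cite{KO,KL}. We prove the little that we need.

\subsection{Coordinates and isometries}
Let $(E,\langle\cdot,\cdot\rangle)$ be a Lorentz vector space of dimension $n$, and let $S$ be a self-adjoint endomorphism of $E$. Let $\X_S$ be $\R\times E\times\R$, with coordinates $(u,z,v)$ and metric
\[
g=2\,du\,dv+\langle dz,dz\rangle+\langle Sz,z\rangle\,du^2 .
\]
Put $V=\partial_v$, and write $\partial_w$ for the constant vector field given by $w\in E$. The covariant derivatives of the coordinate fields vanish, except for
\begin{equation}\label{nabla}
\nabla_{\partial_u}\partial_u=-\partial_{Sz},\qquad
\nabla_{\partial_u}\partial_w=\nabla_{\partial_w}\partial_u=\langle Sz,w\rangle V .
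\end{equation}
So $V$ and $du=g(V,\cdot)$ are parallel, and $(z,v)$ are affine coordinates on the levels of $u$. The geodesic equations
\[
\ddot u=0,\qquad \ddot z=\dot u^2Sz,\qquad \ddot v=-2\dot u\langle Sz,\dot z\rangle
\]
show that $\X_S$ is complete. The curvature satisfies $R(\partial_w,\partial_u)\partial_u=-\partial_{Sw}$. As a $4$-tensor, it is a quadratic expression with constant coefficients in the parallel forms $du\wedge dz_i$. Thus $\X_S$ is a symmetric pp-wave.

\begin{pr}\label{model}
Every symmetric pp-wave $(\X,V)$ of signature $(2,n)$ is isometric to some $(\X_S,\partial_v)$. An isometry $\varphi$ of $\X_S$ preserving $V$ satisfies
\[
u\circ\varphi=u+c,\qquad z\circ\varphi=Az+b(u),
\]
where $c\in\R$, $A\in\mathrm O(E)$, $AS=SA$ and $b''=Sb$. Elements of the transvection group preserve $V$ and have $A=\mathrm{Id}$.
\end{pr}

\begin{proof}
At a point of $\X$, choose a lightlike vector $U$ with $g(U,V)=1$, and let $E=\{U,V\}^\perp$. The curvature $4$-tensor vanishes when one argument is $V$, since $V$ is parallel. It vanishes when three arguments lie in $V^\perp$, since the leaves are flat. It is therefore determined by the self-adjoint map $S=-R(\cdot,U)U$ of $E$, and Fact~\ref{cartan} gives the first claim.

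Since $\varphi$ preserves $du$, we have $u\circ\varphi=u+c$. By \eqref{nabla}, the parallel sections of $V^\perp/\R V$ are the classes of the fields $\partial_w$. So $\varphi_*\partial_w=\partial_{Aw}$ modulo $V$, for a constant $A\in\mathrm O(E)$, and $z\circ\varphi-Az$ is a function $b(u)$. The $z$-components of the geodesics parametrized by $u$ are the solutions of $z''=Sz$. Hence $z\mapsto Az+b$ maps solutions to solutions, which gives $b''=Sb$ and $AS=SA$.

Finally, the transvection group is generated by isometries that induce parallel transport along a geodesic. These fix $V$ and every parallel section of $V^\perp/\R V$.
\end{proof}

\subsection{The parallel lightlike vector field}
When $n=2$ we write $z=(x,y)$, in coordinates for which $\langle z,z\rangle=2xy$. The rank $1$ hypothesis is used only in the next lemma.

\begin{lemma}\label{sign}
If $n=2$ and $\X_S$ has rank $1$, then every isometry maps $V$ to $\pm V$.
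\end{lemma}

\begin{proof}
An isometry maps $V$ to $\mu V$ for some constant $\mu\neq0$. For any tangent vector $U$, the map $-R(\cdot,U)U$ induces $g(U,V)^2S$ on $V^\perp/\R V$. So $S$ is conjugate to $\mu^2S$. If $\mu^2\neq1$, then $S$ is nilpotent, so $S^2=0$ and $\langle Sz,Sz\rangle=0$ for all $z$. Thus $S$ kills a lightlike vector. After exchanging $x$ and $y$ if necessary, $\langle Sz,z\rangle$ is a multiple of $x^2$. Then $\partial_y$ is parallel, and the curvature is a multiple of $(du\wedge dx)^2$, so the leaves of $\partial_y^\perp=\ker dx$ are flat. This is a second pp-wave structure, a contradiction.
\end{proof}

\section{Completeness for the transvection geometry}\label{sec:transv}

In this section and the next, $M$ is a compact manifold locally isometric to some $\X_S$, and its holonomy preserves $V$.

\begin{notation}
We pull back the coordinates and the coordinate fields to $\M$ by $D$, keeping their names. The group $\Gamma=\pi_1(M)$ acts on $\M$ by deck transformations, and $c_\gamma,A_\gamma,b_\gamma$ are the data of $\rho(\gamma)$ in Proposition~\ref{model}. The local flows of $V$ and $\partial_w$ on $\M$ are denoted by $\phi_V^t$ and $\phi_w^t$.
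\end{notation}

\subsection{Lifetimes}
The field $V$ descends to $M$, so it is complete. Its flow preserves $\partial_w$. For each constant $k$, the field $\partial_w+kV$ is geodesic by \eqref{nabla}. Hence
\begin{equation}\label{exp}
\exp_p\big(t(\partial_w+kV)\big)=\phi_V^{kt}\phi_w^t(p),
\end{equation}
and each side is defined exactly when the other is. Define the \emph{lifetime}
\[
r_w(p)=\sup\{t>0:\phi_w^t(p)\text{ is defined}\}\in(0,\infty].
\]
It is lower semicontinuous, because the domain of a local flow is open. Moreover,
\begin{equation}\label{life}
r_w\circ\phi_V^t=r_w,\qquad r_w\circ\phi_w^t=r_w-t,\qquad
r_w\circ\gamma=\lambda r_w\ \text{ if }A_\gamma w=\lambda w,\ \lambda>0 .
\end{equation}
The last identity follows from \eqref{exp}, since $\gamma$ maps the geodesic with initial velocity $\partial_w$ to a geodesic with initial velocity $\lambda\partial_w$ modulo $V$.

As in \cite{LS,H}, a transverse flow reduces the problem to the lightlike leaves.

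\begin{lemma}\label{reduction}
Every level $\F_t=u^{-1}(t)\subset\M$ is nonempty and connected. If $r_w\equiv r_{-w}\equiv\infty$ for all $w$ in a basis of $E$, then $M$ is geodesically complete.
\end{lemma}

\begin{proof}
The form $du$ descends to $M$ and has no zero. Choose a vector field $U$ on $M$ with $du(U)=1$. Its lift to $\M$ is complete, and the lifted flow identifies $\M$ with $\R\times\F_0$, with $u$ as first coordinate. This proves the first claim.

Under the hypothesis, $V$ and the fields $\partial_w$ of the basis form a frame of complete commuting fields on $\F_t$. They define an action of $E\times\R$ with open orbits, hence a transitive action. The map $D$ intertwines it with the simply transitive action by translations on $\{t\}\times E\times\R$. So $D$ maps $\F_t$ bijectively onto this level of $\X_S$ for every $t$, and $D$ is bijective.
\end{proof}

\subsection{A minimum principle}

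\begin{lemma}\label{minimum}
Let $w\in E$ and $\kappa\in\R$. If $A_\gamma w=e^{\kappa c_\gamma}w$ for all $\gamma\in\Gamma$, then $r_w\equiv\infty$.
\end{lemma}

\begin{proof}
By \eqref{life}, $e^{-\kappa u}r_w$ descends to a lower semicontinuous function $M\to(0,\infty]$, which attains its minimum. Wherever this function is finite, it strictly decreases along $\partial_w$. So the minimum is $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transv}]
By Fact~\ref{dev} and Proposition~\ref{model}, the holonomy preserves $V$ and $A_\gamma=\mathrm{Id}$ for all $\gamma$. Apply Lemma~\ref{minimum} with $\kappa=0$, and then Lemma~\ref{reduction}.
\end{proof}

\section{The \texorpdfstring{$4$}{4}-dimensional case}\label{sec:4d}

We now take $n=2$, with $S$ arbitrary, and show

\begin{theorem}\label{general}
A compact $4$-manifold $M$ locally isometric to $\X_S$, whose holonomy preserves $V$, is geodesically complete.
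\end{theorem}

\subsection{Setting and strategy of the proof}
Completeness can be checked on a finite cover, and $\mathrm O(E)$ has four components. So we assume that $A_\gamma=\diag(\lambda_\gamma,\lambda_\gamma^{-1})$ with $\lambda_\gamma>0$. Then $c:\Gamma\to\R$ and $\lambda:\Gamma\to\R_{>0}$ are homomorphisms, and
\begin{equation}\label{action}
u\circ\gamma=u+c_\gamma,\qquad x\circ\gamma=\lambda_\gamma x+a_\gamma(u),
\end{equation}
where $a_\gamma$ is the first component of $b_\gamma$. Let $\phi_x^t,\phi_y^t$ be the local flows of $\partial_x,\partial_y$, and let $r$ be the lifetime of $\partial_x$. The setting is unchanged if we replace $(x,y)$ by $(-x,-y)$ or by $(y,x)$. By Lemma~\ref{reduction}, \emph{it is therefore enough to prove that $r\equiv\infty$.}

Call a function $f$ \emph{weighted} if $f\circ\gamma=\lambda_\gamma f$ for all $\gamma\in\Gamma$. By \eqref{life}, $r$ is weighted. We first show that $r=\beta(u)-x$ for some function $\beta$. We then show that a smooth weighted function of this shape contradicts Stokes' theorem. This settles the case of closed leaves. For dense leaves, $\beta$ need not be smooth a priori, and we obtain a smooth substitute by linear algebra.

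Fix a $\Gamma$-invariant one-form $\theta$ on $\M$ with $\theta(V)=1$, and put
\[
\xi=\partial_x-\theta(\partial_x)V,\qquad \zeta=\partial_y+\sigma V,\quad\text{where }\sigma=-\theta(\partial_y).
\]
These are the only fields in $\ker\theta$ equal to $\partial_x$ and $\partial_y$ modulo $V$. Hence
\begin{equation}\label{fields}
\gamma_*\xi=\lambda_\gamma\xi,\qquad \gamma_*\zeta=\lambda_\gamma^{-1}\zeta,\qquad\gamma_*V=V .
\end{equation}

\subsection{The shape of the leaves}
Near the end of an incomplete $x$-line, a ball of fixed size in $M$ is short in the coordinate $x$, and therefore long in the coordinate $y$. This forces the neighboring $x$-lines to end at the same time. The idea comes from Carri\`ere's discompacity argument \cite{Ca}, and the use of the distance to the boundary as an equivariant scale goes back to Fried \cite{Fr}. The additional point here is that the shear in the direction of $V$ can be absorbed by sliding along $V$.

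\begin{pr}\label{shape}
There is a function $\beta:\R\to(-\infty,\infty]$ such that $r=\beta(u)-x$.
\end{pr}

\begin{proof}
Choose a smooth positive weighted function $\ell$ on $\M$. For instance, take $\ell=\sum_\gamma\lambda_\gamma^{-1}\chi\circ\gamma$, where $\chi\geq0$ is smooth, compactly supported, and nonzero somewhere on each $\Gamma$-orbit. The quotient $r/\ell$ is a positive lower semicontinuous function on $M$. After multiplying $\ell$ by a constant, we thus have
\[
\ell\leq r .
\]
By \eqref{fields}, the fields $\zeta/\ell$ and $[V,\zeta]/\ell=(V\sigma/\ell)\,V$ descend to $M$. So there is $\delta>0$ such that, for all $q\in\M$ and $s\in\R$ with $|s|\,\ell(q)\leq\delta$,
\begin{equation}\label{bounds}
\exp_q(s\zeta)\text{ is defined},\qquad \ell\big(\exp_q(s\zeta)\big)\leq2\ell(q),\qquad |s\,V\sigma(q)|\leq\tfrac12 .
\end{equation}
Indeed, as conditions on $(q,\tau)$ with $\tau=s\ell(q)$, these are $\Gamma$-invariant and hold on a neighborhood of $\M\times\{0\}$, and $M$ is compact.

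\medskip
\noindent\textbf{Claim.} \emph{If $r(p)<\infty$ and $|s|\,r(p)\leq\delta$, then $\phi_y^s(p)$ is defined and $\ell(\phi_y^s(p))\leq2r(p)$.}

\smallskip
Let $q_t=\phi_V^t(p)$. For every $t\in\R$ we have $\ell(q_t)\leq r(q_t)=r(p)$, so \eqref{bounds} applies at $q_t$. By \eqref{exp}, the point $\phi_y^s(p)$ is defined, and
\[
\exp_{q_t}(s\zeta)=\phi_V^{\,t+s\sigma(q_t)}\phi_y^s(p).
\]
The function $t\mapsto t+s\sigma(q_t)$ has derivative at least $\frac12$ on $\R$, so it vanishes at some $t$. For this $t$, \eqref{bounds} gives $\ell(\phi_y^s(p))\leq2\ell(q_t)\leq2r(p)$. The claim follows.

\medskip
Keep $p$ and $s$ as in the claim, and apply it to the points $\phi_x^t(p)$ for $0\leq t<r(p)$. We obtain a smooth curve $t\mapsto\phi_y^s\phi_x^t(p)$. Its image under $D$ shows that it is an integral curve of $\partial_x$. Along this curve,
\[
\ell\leq2\big(r(p)-t\big)\longrightarrow0\qquad\text{as }t\to r(p).
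\]
Since $\ell$ is continuous and positive on $\M$, the curve does not extend to $t=r(p)$. Hence $r(\phi_y^s(p))=r(p)$ whenever $|s|\leq\delta/r(p)$.

As $r$ has not changed, we can iterate with the same step $\delta/r(p)$. So $r$ is constant on every orbit of $\partial_y$ on which it takes a finite value, and hence on every orbit of $\partial_y$. Together with \eqref{life}, this shows that $x+r$ is constant along the orbits of $\partial_x$, $\partial_y$ and $V$. It is therefore constant on each of the connected levels $\F_t$.
\end{proof}

\subsection{A volume obstruction}
For a compact leaf, the next statement is a special case of the irreducibility theorem of Goldman and Hirsch \cite{GH84}. We give a direct proof, which also works on $M$. As in \cite{FGH}, we exhibit a vector field that expands the volume. The computation is the one behind Yano's integral formula \cite{Ya}.

\begin{pr}\label{volume}
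Let $T$ be either $\R$ or a discrete coset of $c(\Gamma)$ in $\R$. No smooth real function of the form $f=x-a(u)$ on $u^{-1}(T)$ is weighted.
\end{pr}

\begin{proof}
The set $u^{-1}(T)$ is a closed $\Gamma$-invariant submanifold of $\M$, possibly disconnected, so $N=\Gamma\backslash u^{-1}(T)$ is compact. By \eqref{action} and \eqref{fields}, $N$ inherits the volume form $du\wedge dx\wedge dy\wedge dv$ if $T=\R$, and $dx\wedge dy\wedge dv$ otherwise.

Suppose that $f$ is weighted. By \eqref{fields}, the field $Z=f\xi$ descends to $N$. Write $Z=f\partial_x+hV$ and put $k=Vh$. Since $\partial_xf=1$ and $Vf=0$, we get from \eqref{nabla}
\[
[V,Z]=kV,\qquad \nabla_ZZ=f\partial_x+(Zh)V .
\]
So $k$ is a function on $N$, and $\nabla_ZZ$ is a vector field on $N$. Using $V(Zh)=Zk+[V,Z]h=Zk+k^2$, we find
\[
\dv Z=1+k,\qquad \dv(\nabla_ZZ)=1+Zk+k^2,\qquad \dv(kZ)=Zk+k+k^2 .
\]
Hence $\dv(Z+\nabla_ZZ-kZ)=2$ on the compact manifold $N$. This contradicts Stokes' theorem.
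\end{proof}

\subsection{Completeness of the lightlike leaves}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that $r(p)<\infty$ for some $p$. By Proposition~\ref{shape} we have $r=\beta(u)-x$. Since $r$ is weighted, $\beta$ is finite on the coset $T=u(p)+c(\Gamma)$. This coset is either discrete or dense in $\R$.

\medskip
\noindent\textbf{Closed lightlike leaves.} If $T$ is discrete, then $-r=x-\beta(u)$ is smooth and weighted on $u^{-1}(T)$. This contradicts Proposition~\ref{volume}.

\medskip
\noindent\textbf{Dense lightlike leaves.} Suppose that $T$ is dense. By Lemma~\ref{minimum} with $\kappa=0$, some $\lambda_\gamma$ differs from $1$. Since $S$ commutes with $A_\gamma$, it is diagonal. Being self-adjoint for the form $2xy$, it is then a scalar $\varepsilon$. By Proposition~\ref{model} and \eqref{action}, the pullbacks $\gamma^*$ preserve the $3$-dimensional space of functions
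\[
W=\R x\oplus W_0,\qquad W_0=\{a(u):a''=\varepsilon a\}.
\]
The map $\gamma^*$ has eigenvalues $e^{\pm\sqrt\varepsilon\,c_\gamma}$ on $W_0$, and it acts by $\lambda_\gamma$ on $W/W_0$.

These maps of $W$ commute with each other. Indeed, a commutator $\gamma$ has $c_\gamma=0$ and $\lambda_\gamma=1$. It preserves $u$ and $r$, and hence it preserves $x=\beta(u)-r$ on $u^{-1}(T)$. So $a_\gamma$ vanishes on the dense set $T$, and $\gamma^*$ is the identity of $W$.

Let $\kappa=\operatorname{Re}\sqrt\varepsilon$. By Lemma~\ref{minimum}, the subgroups
\[
\{\gamma\in\Gamma:\lambda_\gamma=e^{\kappa c_\gamma}\}\qquad\text{and}\qquad\{\gamma\in\Gamma:\lambda_\gamma=e^{-\kappa c_\gamma}\}
\]
are both proper. A group is never the union of two proper subgroups, so some $\gamma$ lies in neither. Then $\lambda_\gamma$ is not an eigenvalue of $\gamma^*$ on $W_0$. Its eigenspace in $W$ is therefore a line, spanned by a function $f=x-a(u)$ with $a\in W_0$. By commutativity, all of $\Gamma$ preserves this line. Comparing the coefficients of $x$ shows that $f$ is weighted on $\M$. This contradicts Proposition~\ref{volume}, applied with $\R$ in place of $T$.

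\medskip
Thus $r\equiv\infty$, and $M$ is geodesically complete.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{flat}]
In Theorem~\ref{main}, the model is some $\X_S$ by Proposition~\ref{model}. By Lemma~\ref{sign}, the holonomy preserves $V$ after passing to a cover of degree at most $2$. In Corollary~\ref{flat}, the model is $\X_0$, with linear coordinates chosen so that the given field develops to $\partial_v$. In both cases Theorem~\ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{markus}]
Pull back the affine coordinates $(v,x,y)$ to the universal cover, and regard it as a single level, with $u=0$ and $c=0$. The field $V=\partial_v$ descends to the manifold, and \eqref{exp}--\eqref{fields} hold for the flat connection. The proofs of Proposition~\ref{shape} and of Proposition~\ref{volume} with $T=\{0\}$ use only these formulas, the affine coordinates on the level, and compactness. They show that $\pm\partial_x$ and $\pm\partial_y$ have infinite lifetime. The second paragraph of the proof of Lemma~\ref{reduction} then shows that the developing map is bijective.
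\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} R.~V. Alexandre, \emph{Affine three-manifolds with centralizing holonomy}, arXiv:2303.16665.

\bibitem{Ca} Y.~Carri\`ere, \emph{Autour de la conjecture de L.~Markus sur les vari\'et\'es affines}, Invent. Math. \textbf{95} (1989), 615--628.

\bibitem{DGH1} F.~Diaf, B.~Galiay and M.~Hanounah, \emph{Completeness of closed Kleinian flat pseudo-Riemannian manifolds of signature $(2,2)$}, arXiv:2601.01276.

\bibitem{DGH2} F.~Diaf, B.~Galiay and M.~Hanounah, \emph{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331.

\bibitem{Fr} D.~Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. \textbf{55} (1980), 576--582.

\bibitem{FGH} D.~Fried, W.~Goldman and M.~W. Hirsch, \emph{Affine manifolds with nilpotent holonomy}, Comment. Math. Helv. \textbf{56} (1981), 487--523.

\bibitem{GH84} W.~Goldman and M.~W. Hirsch, \emph{The radiance obstruction and parallel forms on affine manifolds}, Trans. Amer. Math. Soc. \textbf{286} (1984), 629--649.

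\bibitem{GH86} W.~Goldman and M.~W. Hirsch, \emph{Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 175--198.

\bibitem{H} M.~Hanounah, \emph{On completeness of certain locally symmetric pseudo-Riemannian manifolds of signature $(2,2)$}, arXiv:2506.13924.

\bibitem{HM} M.~Hanounah and L.~Mehidi, \emph{On completeness of foliated structures, and null Killing fields}, arXiv:2403.15722.

\bibitem{KL} I.~Kath and M.~Lyko, \emph{Pseudo-Riemannian symmetric spaces of signature $(2,2)$}, arXiv:2405.00501.

\bibitem{KO} I.~Kath and M.~Olbrich, \emph{On the structure of pseudo-Riemannian symmetric spaces}, Transform. Groups \textbf{14} (2009), 847--885.

\bibitem{Kl} B.~Klingler, \emph{Compl\'etude des vari\'et\'es lorentziennes \`a courbure constante}, Math. Ann. \textbf{306} (1996), 353--370.

\bibitem{LS} T.~Leistner and D.~Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. \textbf{364} (2016), 1469--1503.

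\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem{To} N.~Tholozan, \emph{Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques}, Ann. Inst. Fourier \textbf{65} (2015), 1921--1952.

\bibitem{Th} W.~P. Thurston, \emph{Three-dimensional geometry and topology, Vol.~1}, Princeton University Press, 1997.

\bibitem{Ya} K.~Yano, \emph{On harmonic and Killing vector fields}, Ann. of Math. \textbf{55} (1952), 38--45.

\end{thebibliography}

\end{document}
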